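\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\Om}{\widehat\Omega}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{oq}{Open question}

\begin{document}

\title[Reverse Faber-Krahn inequality for star-shaped domains]
{The reverse Faber-Krahn inequality for star-shaped domains at strong Robin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1(Q^\Omega_\alpha)$ be the lowest eigenvalue of the Laplacian in a bounded
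Lipschitz domain $\Omega\subset\RR^\nu$, $\nu\ge2$, with the attractive boundary
condition $\partial u/\partial n=\alpha u$. We prove that the ball $B_R$ is the only
maximizer of this eigenvalue among the star-shaped domains of the same volume as soon as
$\alpha R$ exceeds a constant depending on the dimension alone. More precisely,
\[
E_1(Q^{B_R}_\alpha)-E_1(Q^\Omega_\alpha)\ge c_\nu\min\{\alpha\cA/R,\ \alpha^2\cA^2\},
\]
where $\cA$ is the Fraenkel asymmetry of $\Omega$, and both powers of $\cA$ are optimal.
The inequality holds for domains of arbitrary topology if the volume and the asymmetry
are those of a star-shaped hull. In particular, Bareket's conjecture is true at strong
coupling for convex domains in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^\nu$, $\nu\ge2$, be a non-empty bounded open set with a Lipschitz
boundary $S$ and outward unit normal $n$. We call such sets \emph{domains}; they need not
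be connected. For $\alpha>0$, the quadratic form
\[
q^\Omega_\alpha(u,u)=\int_\Omega|\nabla u|^2\dd x-\alpha\int_S|u|^2\dd S,
\qquad u\in H^1(\Omega),
\]
defines the Laplacian $Q^\Omega_\alpha$ in $L^2(\Omega)$ with the boundary condition
$\partial u/\partial n=\alpha u$. Its lowest eigenvalue $E_1(Q^\Omega_\alpha)$ is the
minimum of $q^\Omega_\alpha(u,u)/\|u\|^2$. We are interested in the reverse Faber-Krahn
inequality
\begin{equation}\label{eq-rfk}
E_1(Q^\Omega_\alpha)\le E_1(Q^{B_R}_\alpha),\qquad |B_R|=|\Omega|,
\end{equation}
where $B_R$ is a ball of radius $R$ and $|\cdot|$ is the volume.

Bareket \cite{Bar} conjectured that \eqref{eq-rfk} always holds. Freitas and
Krej\v{c}i\v{r}\'{\i}k \cite{FK} showed that spherical shells violate it for large
$\alpha$. The role of the geometry in this regime was clarified by Pankrashkin and
Popoff \cite{PP}. For a fixed connected $C^3$ domain they proved that
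\begin{equation}\label{eq-pp}
E_1(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mx(\Omega)\,\alpha+\cO(\alpha^{2/3}),
\qquad\alpha\to+\infty,
\end{equation}
where $H_\mx$ is the maximum of the mean curvature. They also proved that
$H_\mx(\Omega)>1/R$ if $\Omega$ is star-shaped and is not a ball. Hence each smooth
star-shaped domain satisfies \eqref{eq-rfk} beyond a threshold \emph{which depends on the
domain}. This does not identify the maximizer for any single value of $\alpha$. The
curvature inequality fails for some domains diffeomorphic to a ball \cite{FNT2}, so a
purely topological assumption is not sufficient in higher dimensions.

Let us recall what is known for a given $\alpha$. Ferone, Nitsch and Trombetti \cite{FNT1}
proved \eqref{eq-rfk} in a neighborhood of the ball whose size depends on $\alpha$. For
small $\alpha R$ it was obtained in \cite{FK} for planar domains and in \cite{GKP} for
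convex domains. The analogous inequality at fixed perimeter, established in \cite{AFK} in
the plane and in \cite{BFNT} for convex sets, is now known for all domains
\cite{BDF,Zh}, and its quantitative form gives \eqref{eq-rfk} for $\alpha R\le1/10$
\cite[Corollary~B]{BDF}. In the plane, \eqref{eq-rfk} holds for all domains exactly when
$\alpha R\le4.11\dots$ \cite{DSZ}. For large $\alpha R$ the class of domains has to be
restricted, and the convex case is listed as an open problem in the recent survey
\cite{Kr}. The purpose of this paper is to prove \eqref{eq-rfk} at strong coupling for all
star-shaped domains at once.

Our main result applies to arbitrary domains. For a point $O\in\RR^\nu$, the
\emph{star-shaped hull} $G(\Omega,O)$ is the union of the segments $(O,x]$ with
$x\in\Omega$. The domain is \emph{star-shaped} if $G(\Omega,O)=\Omega$ for some $O$. The
Fraenkel asymmetry of a set $G$ with $|G|=|B_R|$ is
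\[
\cA(G):=\min_{x\in\RR^\nu}\frac{|G\triangle(B_R+x)|}{|G|}.
\]

\begin{theorem}\label{thm1}
For every $\nu\ge2$ there exist $\alpha_\nu>0$ and $c_\nu>0$ with the following property.
Let $\Omega\subset\RR^\nu$ be a domain, let $O\in\RR^\nu$ and $G=G(\Omega,O)$, and define
$R$ by $|B_R|=|G|$. If $\alpha R\ge\alpha_\nu$, then
\begin{equation}\label{eq-main}
E_1(Q^{B_R}_\alpha)-E_1(Q^\Omega_\alpha)\ge
c_\nu\min\Big\{\frac{\alpha}{R}\,\cA(G),\ \alpha^2\cA(G)^2\Big\},
\end{equation}
and the left-hand side vanishes only if $\Omega$ is a ball of radius $R$.
\end{theorem}

The proof occupies Sections~\ref{sec2} and~\ref{sec3}. Taking $G=\Omega$ we obtain:

\begin{cor}\label{cor1}
If $\alpha R\ge\alpha_\nu$, then $B_R$ is, up to translations, the unique maximizer of
$E_1(Q^\Omega_\alpha)$ among the star-shaped domains of volume $|B_R|$, and in particular
among the convex ones.
\end{cor}

The theorem also says that at strong coupling a counterexample to \eqref{eq-rfk}, such as
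a shell, can only profit from the volume missing from its star-shaped hulls. Furthermore,
dividing \eqref{eq-main} by $\alpha$ and using \eqref{eq-pp}, we obtain a linear stability
estimate for the curvature inequality of \cite{PP}:

\begin{cor}\label{cor2}
If $\Omega$ is a star-shaped $C^3$ domain with $|\Omega|=|B_R|$, then
$RH_\mx(\Omega)\ge1+c_\nu\cA(\Omega)/(\nu-1)$.
\end{cor}

Ellipsoids close to $B_R$ show that neither power of $\cA$ in \eqref{eq-main} can be
lowered. Indeed, for them $RH_\mx-1=\cO(\cA)$, which together with \eqref{eq-pp} settles
the first term. For fixed $\alpha$ the eigenvalue is a smooth function of the semi-axes
with a maximum at the ball, so the left-hand side of \eqref{eq-main} is $\cO(\cA^2)$.

The constant $\alpha_\nu$ comes from a compactness argument and is not explicit, and we do
not settle the problem for all values of $\alpha$. In view of \cite{BDF}, a bounded
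interval remains:

\begin{oq}
Does \eqref{eq-rfk} hold for all star-shaped domains when $1/10<\alpha R<\alpha_\nu$?
\end{oq}

The expansion \eqref{eq-pp} cannot be used in the proof, since the competitors may
oscillate on the scale $1/\alpha$ of the boundary layer, or below it. In
Section~\ref{sec2} we use optimal transport to show that a nearly optimal domain has at
least as much boundary area as the ball in each normal direction. Integration against the
weight $x\cdot n$, which also underlies the curvature bound in \cite{PP}, then forces the
hull to be close to a ball. The use of a transport map follows Gromov's proof of the
isoperimetric inequality and its adaptation to trace inequalities \cite{MV}, and our
equation is a variant of the one for moment measures \cite{CK}. In Section~\ref{sec3} we
replace the rough domain by a nearly spherical one through a penalized perimeter problem,
in the spirit of the selection principle of Cicalese and Leonardi \cite{CL}. The curvature
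of the new boundary has the sign needed to make the replacement favorable, and we conclude
by an expansion in spherical harmonics as in Fuglede's work \cite{Fug}.

\section{Localization near a ball}\label{sec2}

We write $d:=\nu-1$, $B$ for the unit ball centered at the origin, and $\Sph:=\partial B$.
The area of $U\subset\Sph$ is denoted by $|U|$. In this section and the next one we
consider a \emph{sequence} of domains $\Omega$ and parameters $\alpha$, whose index is
omitted, such that
\begin{equation}\label{eq-hyp}
\alpha\to+\infty,\qquad|\Omega|\le|B|,\qquad
E_1(Q^\Omega_\alpha)\ge-\alpha^2-d\alpha-o(\alpha).
\end{equation}
All assertions refer to sufficiently large indices. The letters $c$ and $C$ stand for
positive constants independent of the index.

We will use twice the area formula for the radial projection of $S$:
\begin{equation}\label{eq-area}
\int_\Sph\ \sum_{r>0:\ r\theta\in S}g(r\theta)\,\dd\theta
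=\int_Sg(x)\frac{|x\cdot n|}{|x|^\nu}\,\dd S,\qquad g\ge0.
\end{equation}
It implies that almost every ray from the origin meets $S$ transversally, at points where
$n$ exists, and that these points can accumulate only at the origin.

\subsection{A density estimate}

\begin{lemma}\label{lem-dens}
There is $L>0$ such that $|\Omega\cap(x+B_{L/\alpha})|\ge c\alpha^{-\nu}$ for all
$x\in\overline\Omega$.
\end{lemma}

\begin{proof}
Let $g(y)=e^{-2\alpha|y-x|}$ and $p\ge1$. Since $E_1(Q^\Omega_\alpha)\ge-2\alpha^2$, the
test function $g^{p/2}$ gives $\int_Sg^p\le(p^2+2)\alpha\int_\Omega g^p$. By the Sobolev
inequality for $g^p1_\Omega\in BV(\RR^\nu)$,
\[
\|g^p\|_{L^{\nu/d}(\Omega)}\le C\Big(\int_\Omega|\nabla g^p|+\int_Sg^p\Big)
\le Cp^2\alpha\int_\Omega g^p.
\]
We iterate this with $p=(\nu/d)^i$, $i\ge0$. As $\sum_i(d/\nu)^i=\nu$, we get
$1=\sup_\Omega g\le C\alpha^\nu\int_\Omega g$. For large $L$, the region $|y-x|>L/\alpha$
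contributes at most $1/2$ to the right-hand side.
\end{proof}

\subsection{A transport problem}

Let $U\subset\Sph$ be a fixed closed cap of angular radius less than $\pi/4$. Put
\[
K:=\{r\theta:\ 1/2\le r\le1,\ \theta\in U\},\qquad w(y):=e^{\alpha(|y|^2-1)}1_K(y).
\]
For $\psi\in C(\overline\Omega)$ let
$\psi^*(y):=\max_{x\in\overline\Omega}\big(x\cdot y-\psi(x)\big)$.

\begin{lemma}\label{lem-ot}
There is a convex function $\psi$ on $\RR^\nu$, satisfying
\begin{equation}\label{eq-psi}
\psi(x)=\max_{y\in K}\big(x\cdot y-\psi^*(y)\big),
\end{equation}
such that $T:=\nabla\psi$ pushes the measure $m1_\Omega\,\dd x$, where
$m:=e^{2\alpha\psi}$, forward to $w\,\dd y$.
\end{lemma}

\begin{proof}
We minimize $(2\alpha)^{-1}\int_\Omega e^{2\alpha\psi}+\int_K\psi^*w$ over
$C(\overline\Omega)$. Replacing $\psi$ by the right-hand side of \eqref{eq-psi} does not
increase $\psi$ and does not change $\psi^*$ on $K$. Thus it suffices to consider
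$1$-Lipschitz functions. On these the functional tends to $+\infty$ with
$\|\psi\|_\infty$, so a minimizer satisfying \eqref{eq-psi} exists by the Arzel\`a-Ascoli
theorem.

We compute the first variation as in \cite{Gan}. For almost every $y$ the maximum defining
$\psi^*(y)$ is attained only at $x=\nabla\psi^*(y)$. For such $y$ and
$g\in C(\overline\Omega)$, the derivative of $(\psi+\varepsilon g)^*(y)$ at
$\varepsilon=0$ is $-g(\nabla\psi^*(y))$. Hence
$\int_\Omega gm=\int_Kg(\nabla\psi^*)w$, that is, $\nabla\psi^*$ pushes $w\,\dd y$ to
$m1_\Omega\,\dd x$. The latter measure is absolutely continuous, so $\psi$ is
differentiable at $\nabla\psi^*(y)$ for almost every $y\in K$. By \eqref{eq-psi} its
gradient there equals $y$.
\end{proof}

By McCann's change of variables theorem \cite[Theorem~4.4]{McC}, a gradient of a convex
function which transports one density to another satisfies the Jacobian equation almost
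everywhere. In our case,
\begin{equation}\label{eq-ma}
m=w(T)\det D^2\psi\quad\text{a.e. in }\Omega.
\end{equation}
Here $D^2\psi\ge0$ is the absolutely continuous part of the Hessian, and $\Delta\psi$ will
denote its trace.

\subsection{Mean width and volume of the hull}

\begin{prop}\label{prop-width}
Assume \eqref{eq-hyp}. For any sequence of points $O$ put
$h(\theta):=\sup_{x\in\Omega}(x-O)\cdot\theta$ and $\rho_*:=\sup_{x\in\Omega}|x-O|$. Then
\[
\int_\Sph\max(h,0)\,\dd\theta\le\nu\,|G(\Omega,O)|+o(1+\rho_*).
\]
\end{prop}

\begin{proof}
We may assume $O=0$. Let $\rho(\theta):=\sup\{r>0:r\theta\in\Omega\}$, with
$\sup\emptyset=0$, so that $\nu|G(\Omega,0)|=\int_\Sph\rho^\nu$. For almost every $\theta$
with $\rho(\theta)>0$, the normal at $\rho(\theta)\theta\in S$ exists, and we denote it by
$n_\theta$.

Fix $\tau>0$, a cap $U$ as above and an open neighborhood $U'\subset\Sph$ of $U$. We claim
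that, whenever $h_U:=\min_Uh\ge\tau$,
\begin{equation}\label{eq-cap}
\int_{\{\theta:\ n_\theta\in U'\}}\rho^\nu\dd\theta\ge|U|\,h_U-o(1+\rho_*).
\end{equation}

Take $\psi$, $T$ and $m$ from Lemma~\ref{lem-ot}. Set $Z:=\int_\Omega m$,
$\langle g\rangle:=Z^{-1}\int_\Omega gm$ and $\xi:=\alpha(1-|T|^2)$. The distribution of
$T$ is given by $w$, and a one-dimensional integration yields
\begin{equation}\label{eq-law}
2\alpha Z\to|U|,\qquad\langle\xi\rangle\to1,\qquad\langle\xi^2\rangle\le C.
\end{equation}
The test function $\sqrt m$ in \eqref{eq-hyp} gives
\[
\int_Sm\le\int_\Omega\big(\alpha+d+o(1)+\alpha|T|^2\big)m.
\]
Let $\Lambda(n):=\max_{y\in K}y\cdot n\le1$. The gradients of the mollifications
$\psi_\varepsilon$ lie in the convex hull of $K$. The divergence theorem for
$m\nabla\psi_\varepsilon$ and Fatou's lemma therefore give
\[
\int_Sm\Lambda(n)\ge\int_\Omega\big(\Delta\psi+2\alpha|T|^2\big)m.
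\]
Subtracting and using \eqref{eq-law}, we find
\begin{equation}\label{eq-key}
\frac1Z\int_Sm\big(1-\Lambda(n)\big)+\langle\Delta\psi\rangle
\le d+\langle\xi\rangle+o(1)=\nu+o(1).
\end{equation}

By Lemma~\ref{lem-dens} we have $\sup_\Omega m\le C\alpha^\nu Z$. Thus
$\sup_\Omega\psi\le C\alpha^{-1}\log\alpha$, and
$\psi^*(y)\ge|y|h_U-C\alpha^{-1}\log\alpha$ on $K$. In view of \eqref{eq-psi} and the
identity $x\cdot T=\psi(x)+\psi^*(T)$, it follows that $m(0)<\alpha^{-2}$ and that
\begin{equation}\label{eq-xt}
x\cdot T\ge|T|h_U-C\alpha^{-1}\log\alpha\quad\text{a.e. on }\{m\ge\alpha^{-2}\}.
\end{equation}

Define $\Gamma$ by $\Gamma(0)=0$, $\Gamma'(p)=\log(1/p)$ for $\alpha^{-2}\le p\le1$, and
$\Gamma'(p)=0$ otherwise. Then $0\le\Gamma'\le2\log\alpha$ and $0\le\Gamma\le1$. From
\eqref{eq-ma} and the inequality $\log\lambda\le\lambda-1$ we get
\[
\log(1/m)=\xi-\log\det D^2\psi\ge\xi+\nu-\Delta\psi.
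\]
Hence $\Gamma'(m)\ge(\xi+\nu)1_{\{m\ge\alpha^{-2}\}}-\Delta\psi$. Since
$\langle1_{\{m<\alpha^{-2}\}}\rangle\le C/\alpha$, the estimates \eqref{eq-law} and
\eqref{eq-key} imply $\langle\Gamma'(m)\rangle\ge1-o(1)$. We also have
$\langle1-|T|\rangle\le C/\alpha$, so \eqref{eq-xt} yields
\begin{equation}\label{eq-low}
\int_\Omega x\cdot\nabla\Gamma(m)\,\dd x=2\alpha Z\,\langle\Gamma'(m)\,x\cdot T\rangle
\ge|U|\,h_U-o(1+\rho_*).
\end{equation}

As $\psi$ is convex and $m(0)<\alpha^{-2}$, the function $\Gamma(m)$ is non-decreasing
along each ray from the origin. Consequently,
\[
\int_\Omega x\cdot\nabla\Gamma(m)\,\dd x
\le\int_\Sph\int_0^{\rho}r^\nu\partial_r\Gamma(m)\,\dd r\,\dd\theta
\le\int_\Sph\rho^\nu\,\Gamma\big(m(\rho\theta)\big)\dd\theta.
\]
For $n\notin U'$ we have $1-\Lambda(n)\ge c$. By \eqref{eq-area} and \eqref{eq-key}, the
directions with $n_\theta\notin U'$ contribute to the last integral at most
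\[
C\rho_*\log\alpha\int_Sm\big(1-\Lambda(n)\big)\le C\rho_*\alpha^{-1}\log\alpha.
\]
In the other directions we use $\Gamma\le1$. Together with \eqref{eq-low}, this proves
\eqref{eq-cap}.

By the Vitali covering theorem there are finitely many disjoint closed caps of diameter at
most $\tau$ which cover $\Sph$ up to a set of area $\tau$. Choose disjoint neighborhoods
for them and sum \eqref{eq-cap} over the caps with $h_U\ge\tau$. Since $h$ is
$\rho_*$-Lipschitz and $h\le\rho_*$, we obtain
\[
\int_\Sph\rho^\nu\ge\int_\Sph\max(h,0)-C\tau(1+\rho_*)-o(1+\rho_*)
\]
with $C=C(\nu)$. As $\tau$ is arbitrarily small, the result follows.
\end{proof}

\begin{prop}\label{prop-loc}
Assume \eqref{eq-hyp}, and let $G=G(\Omega,O)$ have volume $|B|$ and barycenter $0$. Put
$\Om:=G(\Omega,0)$. Then, along a subsequence,
\[
G\cup\Om\subset B_{1+o(1)},\qquad|\Om\triangle B|\to0.
\]
\end{prop}

\begin{proof}
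The function $\max(h,0)$ is the support function of the convex hull of $G-O$, and its
integral is at least $c\rho_*$. By Proposition~\ref{prop-width}, $\rho_*$ is bounded.
Along a subsequence the closed convex hulls of $G$ then converge to a convex body of volume
at least $|B|$ and of mean width at most $2$. By Urysohn's inequality \cite{Sch}, the ball
is the only convex body of least mean width for a given volume, so the limit is a unit
ball. It is centered at $0$, because $|G|=|B|$ and $G$ has barycenter $0$. This gives the
inclusion.

Every point of $\Sph$ is an extreme point of $\overline B$, and $G$ lies in the convex hull
of $\Omega\cup\{O\}$. Hence the closed convex hulls of $\Omega$ also converge to
$\overline B$. Proposition~\ref{prop-width}, applied now with the origin in place of $O$,
shows that $|\Om|\ge|B|-o(1)$.
\end{proof}

\section{Comparison with the ball}\label{sec3}

From now on we work with a sequence satisfying the assumptions and the conclusions of
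Proposition~\ref{prop-loc}. We write $x=r\theta$ with $\theta\in\Sph$, denote by
$\rho(\theta)$ the radial function of $\Om$, and fix
\[
\mu:=1000\,d,\qquad\ell:=\alpha^{-7/8}.
\]

\subsection{Regularization of the boundary}

For a small function $\varphi$ on $\Sph$ put
\begin{equation}\label{eq-geo}
v:=\frac{\nabla\varphi}{1+\varphi},\quad a:=\sqrt{1+|v|^2},\quad e:=\frac{\theta-v}{a},
\quad\cH:=\frac1{1+\varphi}\Big(\frac da-\dv_\Sph\frac va\Big).
\end{equation}
Then $e$ is the outward unit normal of the surface $r=1+\varphi(\theta)$, and $\cH$ is the
sum of its principal curvatures. If $e$ is extended as a constant along the rays, then
$\dv e=(1+\varphi)\cH/r$.

\begin{lemma}\label{lem-sel}
There is a set $D=\{r<1+\varphi(\theta)\}$, with $\varphi\in W^{2,p}(\Sph)$ for all
$p<\infty$ and $\|\varphi\|_{C^{1,3/4}}\to0$, such that almost everywhere on $\Sph$
\begin{equation}\label{eq-sign}
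|\cH|\le\mu,\qquad\cH=\mu\ \text{ if }\ \rho>1+\varphi,\qquad
\cH=-\mu\ \text{ if }\ \rho<1+\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ minimize $P(D)+\mu|D\triangle\Om|$, where $P$ is the perimeter. Intersection with a
ball containing $\Om$ does not increase either term, so there is a minimizer
$D\subset B_{1+o(1)}$. The divergence theorem for the field $x$ gives
$P(D)\ge\nu|D|-o(1)$. Comparison with $B$ then gives $(\mu-\nu)|D\triangle B|\le o(1)$.
Moreover, $P(D)\le P(E)+\mu|E\triangle D|$ for every set $E$.

It is a standard result of regularity theory that uniformly bounded sets which satisfy the
last inequality with a fixed $\mu$, and which converge to $B$ in measure, are eventually of
the form $\{r<1+\varphi\}$, with $\varphi\to0$ in $C^{1,\gamma}$ for $\gamma<1/2$. See
\cite[Theorem~4.2]{AFM}, \cite{CL} and \cite[Part~III]{Mag}.

Replace $\varphi$ by $\varphi+\varepsilon g(1+\varphi)^{-d}$ with $g\in C^1(\Sph)$, and
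differentiate at $\varepsilon=0^+$. With $\cH$ understood as a distribution, minimality
gives
\[
\int_\Sph\cH g+\mu\int_{\{\rho<1+\varphi\}}g-\mu\int_{\{\rho>1+\varphi\}}g
+\mu\int_{\{\rho=1+\varphi\}}|g|\ge0.
\]
Thus $\cH\in L^\infty$, the inequality extends to $g\in L^1$, and \eqref{eq-sign} follows.
The last formula in \eqref{eq-geo} is now a uniformly elliptic equation for $\varphi$ with
a bounded right-hand side. Difference quotients give $\varphi\in W^{2,2}$. In
non-divergence form the coefficients are uniformly H\"older continuous, so the $L^p$ theory
\cite[Chapter~9]{GT} bounds $\varphi$ in every $W^{2,p}$. Hence $\varphi\to0$ in
$C^{1,3/4}$.
\end{proof}

\subsection{Change of variables and test functions}\label{ssec-test}

Write $E_1(Q^B_\alpha)=-k^2$. Let $f$ be the radial solution of $\Delta f=k^2f$ in
$\RR^\nu$ with $f(1)=1$, and let $s:=f'/f$, so that $s(1)=\alpha$. In terms of modified
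Bessel functions, $s(t)=kI_{\nu/2}(kt)/I_{\nu/2-1}(kt)$. Hence $0\le s<k$, and
$s(t)=k-d/(2t)+\cO(1/k)$ on $[1/2,2]$. It follows that
\begin{equation}\label{eq-ball}
\begin{gathered}
k^2=\alpha^2+d\alpha+\cO(1),\\
s(t)=\alpha+\cO(1),\quad f(t)^2=e^{(2\alpha+\cO(1))(t-1)}\quad\text{for }t\in[1/2,2].
\end{gathered}
\end{equation}
Multiplying the equation by $f$ and integrating, we also get
\begin{equation}\label{eq-hardy}
\int_0^{t_0}f^2t^d\,\dd t\le k^{-2}t_0^d\,f(t_0)f'(t_0)\le k^{-1}t_0^d\,f(t_0)^2,
\qquad t_0>0.
\end{equation}

In this subsection $\varphi$ is any sequence of functions, belonging to all $W^{2,p}$, with
$\|\varphi\|_{C^{1,3/4}}\to0$ and $|\cH|\le\mu$. We put $D:=\{r<1+\varphi\}$ and
$N:=|\varphi|+|\nabla\varphi|$. We need a coordinate which approximates the signed distance
to $\partial D$. Since $a$ need not be Lipschitz, we first replace it by
\[
b:=\sqrt{1+g^2},\qquad
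g(\theta):=\min_{\theta'\in\Sph}
\big(|v(\theta')|+\alpha^{1/4}\operatorname{dist}(\theta,\theta')\big).
\]
The $C^{0,3/4}$ seminorm of $|v|$ is at most $1$, so $0\le|v|-g\le\alpha^{-3/4}$. Therefore
\begin{equation}\label{eq-b}
1\le b\le a\le1+CN^2,\qquad a-b\le C\alpha^{-3/4}N,\qquad|\nabla b|\le C\alpha^{1/4}N.
\end{equation}
Define the coordinate $t\in[0,2]$ by
\begin{equation}\label{eq-t}
r=t\big[1+\varphi+(t-1)(b-1-\varphi)\big].
\end{equation}
This is a bi-Lipschitz change of variables which covers $B_2$, and $D=\{t<1\}$. Both $r/t$
and $\partial_tr$ tend to $1$ uniformly.

Let $\zeta\in C^1(\Sph)$ satisfy
\begin{equation}\label{eq-zeta}
\int_\Sph\zeta=0,\qquad N_\zeta:=|\zeta|+|\nabla\zeta|\le1/4.
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on
$[1/3,\infty)$. We use the test function and the vector field
\[
u:=f(t)\sqrt{1+t\zeta(\theta)},\qquad Y:=\chi(r)\,e.
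\]
Note that $|Y|\le1$ and that
\begin{equation}\label{eq-j}
u^2\dd x=j\,f(t)^2t^d\,\dd t\,\dd\theta,\qquad
j:=(1+t\zeta)(r/t)^d\partial_tr\in[1/3,2].
\end{equation}
The divergence theorem for $u^2Y$ gives
\begin{equation}\label{eq-id}
J:=q^\Omega_\alpha(u,u)+k^2\int_\Omega u^2
=\int_\Omega Iu^2\,\dd x-\alpha\int_S(1-Y\cdot n)u^2\,\dd S,
\end{equation}
where
\[
I:=\Big|\frac{\nabla u}{u}-\alpha Y\Big|^2+k^2-\alpha^2|Y|^2-\alpha\dv Y.
\]

\begin{lemma}\label{lem-test}
The following estimates hold uniformly in $\zeta$.
\begin{itemize}
\item[(a)] Almost everywhere, $-C\alpha\le I\le C\alpha^3$.
\item[(b)] Almost everywhere on $\{|t-1|\le4\ell\}$, one has $|\nabla t|\le2$ and
$I=-\alpha(\cH-d)+o(\alpha)$.
\item[(c)] There are numbers $\beta_1\to d/2$ and $\beta_2\to1/2$ such that
\begin{multline*}
\int_DIu^2=\beta_1\int_\Sph\varphi
-\beta_2\int_\Sph(\nabla\varphi\cdot\nabla\zeta-d\,\varphi\zeta)\\
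+\cO\big(\|\varphi\|_{H^1}^2+\alpha^{-1}\|\zeta\|_{H^1}^2\big).
\end{multline*}
\end{itemize}
\end{lemma}

\begin{proof}
The function $\dv Y=\chi'(r)/a+\chi(r)(1+\varphi)\cH/r$ is bounded and $k>\alpha$, which
gives the lower bound in (a).

Put $W(t):=1+\alpha^2(t-1)^2$. By \eqref{eq-b} and \eqref{eq-t},
\[
\partial_tr=b+2(t-1)(b-1-\varphi),\qquad
r^{-1}\nabla_\theta r=v+\cO\big(\alpha^{1/4}|t-1|N\big).
\]
The last error term is orthogonal to $\theta$, so its scalar product with $e$ gains a
factor $N$. Since $\nabla t=(\theta-r^{-1}\nabla_\theta r)/\partial_tr$, we obtain
\begin{align*}
|\nabla t-e|&\le C\big(\alpha^{1/4}|t-1|+\alpha^{-3/4}\big)N,\\
e\cdot(\nabla t-e)&=2(t-1)\varphi+\cO\big((1+\alpha^{1/4}|t-1|)N^2\big).
\end{align*}
In particular, the bound for $\nabla t$ in (b) holds. Next, $\nabla u/u=s(t)e+\Xi$ with
\[
\Xi:=s(t)(\nabla t-e)+\frac{\zeta\nabla t+(t/r)\nabla\zeta}{2(1+t\zeta)},
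\]
and the preceding estimates show that
\begin{align*}
|\Xi|^2&\le C\big(\alpha^{1/2}WN^2+N_\zeta^2\big),\\
e\cdot\Xi&=2s(t)(t-1)\varphi+\zeta/2
+\cO\big((\alpha+\alpha^{5/4}|t-1|)N^2+N_\zeta^2\big).
\end{align*}
We insert this into
\[
I=s^2-2\alpha\chi(r)s+k^2+2\big(s-\alpha\chi(r)\big)e\cdot\Xi+|\Xi|^2-\alpha\dv Y
\]
and claim that
\begin{multline}\label{eq-exp}
I=A_0(t)+A_1(t)\varphi+A_2(t)\zeta-\alpha(\cH-d)\frac{\chi(r)(1+\varphi)}{r}\\
+\cO\big((\alpha+\alpha^{1/2}W)N^2+WN_\zeta^2\big),
\end{multline}
where the $A_i$ depend only on $t$ and $\alpha$, and $|A_i|\le CW$.

For $t\ge1/2$ we have $\chi(r)=1$, $s-\alpha=\cO(1)$ and
$(1+\varphi)/r=t^{-1}\big(1+(t-1)\varphi+\cO(N^2)\big)$. Thus \eqref{eq-exp} holds with
\begin{gather*}
A_0=(s-\alpha)^2+k^2-\alpha^2-\alpha d/t,\\
A_1=\big(4s(s-\alpha)-\alpha d/t\big)(t-1),\qquad A_2=s-\alpha,
\end{gather*}
and these are $\cO(1+\alpha|t-1|)$ by \eqref{eq-ball}. For $t\le1/2$ we have
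$W\ge\alpha^2/4$ and $s=\cO(\alpha)$. Here it suffices to expand the smooth functions
$\chi(r)$, $\chi'(r)$ and $\chi(r)/r$ at $r=t$, using $r=t+t(2-t)\varphi+\cO(N^2)$. This
proves \eqref{eq-exp}. The upper bound in (a) follows. So does (b), because $N\to0$
uniformly and $W\le C\alpha^{1/4}$ for $|t-1|\le4\ell$.

For (c) we multiply \eqref{eq-exp} by $j$. Up to an error of the same form, the product is
\[
A_0+\tilde A_1\varphi+\tilde A_2\zeta
-\alpha(\cH-d)(1+t\zeta)\Big(\frac{\chi(t)}t+A_3\varphi\Big),
\]
where the coefficients are independent of $\theta$, $|\tilde A_i|\le CW$ and $|A_3|\le C$.
We integrate this against $f^2t^d\,\dd t\,\dd\theta$ over $t<1$. Formula \eqref{eq-id} for
$\Omega=B$ and $\varphi=\zeta=0$ shows that $\int_0^1A_0f^2t^d\,\dd t=0$. By
\eqref{eq-ball},
\[
\int_0^1Wf^2t^d\,\dd t\le\frac C\alpha,\qquad
\alpha\int_0^1\chi f^2t^{p}\,\dd t\to\frac12\quad(p=d-1,\ d).
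\]
Finally, an integration by parts in \eqref{eq-geo} gives, for $\eta\in C^1(\Sph)$,
\[
\int_\Sph(\cH-d)\eta=\int_\Sph(\nabla\varphi\cdot\nabla\eta-d\,\varphi\eta)
+\cO\big(\|\eta\|_{C^1}\|\varphi\|_{H^1}^2\big).
\]
We use this with $\eta=1$, $\eta=\zeta$ and $\eta=(1+t\zeta)\varphi$. In the last case the
whole right-hand side is $\cO(\|\varphi\|_{H^1}^2)$. Since $\int_\Sph\zeta=0$, this proves
(c).
\end{proof}

\subsection{Return to the original domain}

Now let $D$ and $\varphi$ be given by Lemma~\ref{lem-sel}, and let $\zeta$ satisfy
\eqref{eq-zeta}. We first check that $\Omega$ does not protrude far from $D$.

\begin{lemma}\label{lem-height}
One has $\Om\subset\{t\le1+4\ell\}$.
\end{lemma}

\begin{proof}
Let $z$ be the least number with $\Omega\subset(1+z)\overline D$; then $z\le o(1)$. It
suffices to show that $z<2\ell$. Suppose that $z\ge2\ell$ along a subsequence. Within this
proof, let $t$, $u$ and $I$ be the objects of Subsection~\ref{ssec-test} constructed for
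the set $(1+z)D$ and for $\zeta=0$.

A point of $\Omega$ with $1-\ell\le t\le1$ lies outside $\overline D$, so $\rho>1+\varphi$
in its direction. By \eqref{eq-sign}, in almost all such directions the curvature sum of
$(1+z)\partial D$ is $\mu/(1+z)$. Lemma~\ref{lem-test}(b) gives $I\le-\alpha\mu/2$ at
these points. At the remaining points of $\Omega$ we have $u^2\le Ce^{-2\alpha\ell}$. By
\eqref{eq-id} and Lemma~\ref{lem-test}(a),
\[
J\le-\frac{\alpha\mu}2\int_\Omega u^2+C\alpha^3e^{-2\alpha^{1/8}}.
\]
There is a point of $\overline\Omega$ at which $t=1$, so
$\int_\Omega u^2\ge c\alpha^{-\nu}$ by Lemma~\ref{lem-dens}. It follows that
$E_1(Q^\Omega_\alpha)\le-k^2-\alpha$, which contradicts \eqref{eq-hyp} and
\eqref{eq-ball}.
\end{proof}

The next lemma shows that every difference between $\Omega$ and $D$ lowers the energy. Put
\[
\cM:=\alpha\int_{D\triangle\Omega}u^2\,\dd x.
\]

\begin{lemma}\label{lem-gain}
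One has $\displaystyle J\le\int_DIu^2-\frac\mu4\,\cM$.
\end{lemma}

\begin{proof}
We decompose the volume integral in \eqref{eq-id} as
\[
\int_\Omega=\int_D+\int_{\Om\setminus D}-\int_{D\setminus\Om}-\int_{\Om\setminus\Omega}.
\]
On $\Om\setminus D$ we have $\cH=\mu$, hence $I\le-\alpha\mu/2$ by
Lemmas~\ref{lem-test}(b) and~\ref{lem-height}.

The set $D\setminus\Om$ meets each ray in an interval, possibly empty, which ends at $t=1$.
On this interval $\cH=-\mu$, so $I\ge\alpha\mu/2$ for $t\ge1-\ell$. If the interval has a
part with $t<1-\ell$, then $I\ge-C\alpha$ there, and by \eqref{eq-ball} and \eqref{eq-j}
that part carries a fraction $o(1)$ of the integral of $u^2$ over the interval. Thus
\[
\int_{D\setminus\Om}Iu^2\ge\frac{\alpha\mu}4\int_{D\setminus\Om}u^2.
\]

It remains to treat $\Om\setminus\Omega$. On almost every ray which meets this set, its
farthest point $x$ is a point of $S$ at which the ray enters $\Omega$. There
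$\theta\cdot n<0$, and so $Y\cdot n\le|v|\le1/2$. By \eqref{eq-hardy} and \eqref{eq-j},
\[
\int_0^{|x|}u(r\theta)^2r^d\,\dd r\le C\alpha^{-1}u(x)^2|x|^d.
\]
Integrating in $\theta$ and using \eqref{eq-area}, we find
\[
\alpha\int_S(1-Y\cdot n)u^2\ge c\alpha^2\int_{\Om\setminus\Omega}u^2.
\]
Since $I\ge-C\alpha$, the boundary term in \eqref{eq-id} and the term
$-\int_{\Om\setminus\Omega}Iu^2$ add up to at most
$-\frac{\alpha\mu}4\int_{\Om\setminus\Omega}u^2$. The three sets considered cover
$D\triangle\Omega$, and the lemma follows.
\end{proof}

The weight $u^2$ is exponentially small in the interior, so $\cM$ does not control the
volume of $D\setminus\Omega$. This is the effect behind the shell counterexample. However,
$\cM$ does control the volume missing from the hull.

\begin{lemma}\label{lem-cav}
One has $|D\setminus G|\le100\,\cM$.
\end{lemma}

\begin{proof}
Let $\Sigma:=\{1-1/\alpha\le t<1\}$ and $E:=\{t<1-1/\alpha\}\setminus G$. Consider a ray
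issuing from $O$ which meets $E$, and let $\sigma_1\le4$ be the supremum of the distances
from $O$ to the points of $E$ on it. By the definition of $G$, the ray does not meet
$\Omega$ beyond the distance $\sigma_1$. Beyond that distance it must cross $\Sigma$, and
this takes a length of at least $1/(2\alpha)$ by Lemma~\ref{lem-test}(b).

In polar coordinates centered at $O$, the ray therefore contributes at most $4\sigma_1^d$
to $|E|$ and at least $\sigma_1^d/(2\alpha)$ to $|\Sigma\setminus\Omega|$. Hence
$|D\setminus G|\le|E|+|\Sigma\setminus\Omega|\le9\alpha|\Sigma\setminus\Omega|$. It remains
to note that $u^2\ge\frac34e^{-2}-o(1)\ge1/11$ on $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Since $E_1(Q^{R\Omega}_\alpha)=R^{-2}E_1(Q^\Omega_{\alpha R})$, we may assume $R=1$. Write
\[
\delta:=E_1(Q^B_\alpha)-E_1(Q^\Omega_\alpha),\qquad
\gamma:=\min\{\cA(G),\,\alpha\cA(G)^2\}\le2.
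\]
If the theorem is false, there is a sequence of triples $(\Omega,O,\alpha)$ with
$\alpha\to+\infty$ and $|G|=|B|$, in which no $\Omega$ is a unit ball and
\begin{equation}\label{eq-contra}
\delta\le o(1)\,\alpha\gamma.
\end{equation}
By \eqref{eq-ball} this sequence satisfies \eqref{eq-hyp}. We place the barycenter of $G$
at the origin and pass to the subsequence of Proposition~\ref{prop-loc}, so that all the
preceding results apply.

Let $X:=|D\triangle G|$; then $X\to0$. Computing the volume and the first moment of $D$ in
polar coordinates, we get
\begin{equation}\label{eq-mom}
\begin{aligned}
\int_\Sph\varphi&=|D|-|G|+\cO\big(\|\varphi\|_{L^2}^2\big)
=2|D\setminus G|-X+\cO\big(\|\varphi\|_{L^2}^2\big),\\
\int_\Sph\varphi\,\theta&=\cO\big(X+\|\varphi\|_{L^2}^2\big).
\end{aligned}
\end{equation}
We have $1/4\le\beta_1\le d$ and $\mu/4=250\,d$. Lemmas~\ref{lem-test}(c), \ref{lem-gain}
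and~\ref{lem-cav} and the first line of \eqref{eq-mom} therefore give
\begin{multline}\label{eq-J}
J\le-\cM-\frac X4-\beta_2\int_\Sph(\nabla\varphi\cdot\nabla\zeta-d\,\varphi\zeta)\\
+C\|\varphi\|_{H^1}^2+\frac C\alpha\|\zeta\|_{H^1}^2
\end{multline}
for every $\zeta$ satisfying \eqref{eq-zeta}, with $C$ independent of $\zeta$.

Let $\Pi$ be the orthogonal projection onto the spherical harmonics of degree at least two.
Put $\varphi_1:=\Pi\varphi$ and $V:=\|\varphi_1\|_{L^1}$. By \eqref{eq-mom}, any norm of
$\varphi-\varphi_1$ is $\cO(X+\|\varphi\|_{L^2}^2)$. As $\varphi\to0$ uniformly, it follows
that
\begin{equation}\label{eq-proj}
\begin{gathered}
\|\varphi\|_{H^1}^2\le2\|\varphi_1\|_{H^1}^2+CX^2,\\
|G\triangle B|\le X+C\|\varphi\|_{L^1}\le C(X+V).
\end{gathered}
\end{equation}
On the range of $\Pi$ we have $-\Delta_\Sph\ge2\nu>d$. Hence the equation
\[
(-\Delta_\Sph-d)\zeta_1=\Pi\operatorname{sign}\varphi_1
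\]
has a solution in this range, and $\|\zeta_1\|_{C^1}\le C$ by elliptic regularity. We
choose
\[
\zeta:=M\varphi_1+\lambda\zeta_1,\qquad\lambda:=\lambda_0\min\{1,\alpha V\},
\]
with a large constant $M$ and a small constant $\lambda_0$. Condition \eqref{eq-zeta} holds
because $\varphi_1\to0$ in $C^1$. Furthermore,
\begin{gather*}
\int_\Sph(\nabla\varphi\cdot\nabla\zeta-d\,\varphi\zeta)
\ge cM\|\varphi_1\|_{H^1}^2+\lambda V,\\
\alpha^{-1}\|\zeta\|_{H^1}^2\le2M^2\alpha^{-1}\|\varphi_1\|_{H^1}^2+C\lambda_0\lambda V,
\end{gather*}
where $c$ and $C$ do not depend on $M$ or $\lambda_0$. With $M$ large and $\lambda_0$
small, the positive terms in \eqref{eq-J} are absorbed by the negative ones, in view of
\eqref{eq-proj}. We arrive at
\begin{equation}\label{eq-final}
J\le-c\big(\cM+X+\min\{V,\alpha V^2\}\big).
\end{equation}

The second line of \eqref{eq-proj} implies $\gamma\le C(X+\min\{V,\alpha V^2\})$, as one
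sees by treating the cases $X\ge V$ and $X<V$ separately. Also,
\[
\int_\Omega u^2\le\int_Du^2+\frac\cM\alpha\le\frac{C+\cM}\alpha.
\]
By the variational principle and the bound $\gamma\le2$,
\[
\delta\ge\frac{-J}{\int_\Omega u^2}\ge c\alpha\,\frac{\cM+\gamma}{1+\cM}
\ge\frac c2\,\alpha\gamma.
\]
Together with \eqref{eq-contra}, this forces $\gamma=\delta=0$ for large indices. Then
$J\ge0$, and \eqref{eq-final} gives $\cM=X=V=0$. By \eqref{eq-proj}, the sets $\Omega$,
$D$, $G$ and $B$ coincide up to null sets. Since $\Omega$ is a Lipschitz domain,
$\Omega=B$. This contradicts the choice of the sequence and proves Theorem~\ref{thm1}.
\qed

\begin{thebibliography}{99}

\bibitem{AFM} E.~Acerbi, N.~Fusco, M.~Morini:
\emph{Minimality via second variation for a nonlocal isoperimetric problem.}
Comm. Math. Phys. \textbf{322} (2013) 515--557.

\bibitem{AFK} P.~R.~S.~Antunes, P.~Freitas, D.~Krej\v{c}i\v{r}\'{\i}k:
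\emph{Bounds and extremal domains for Robin eigenvalues with negative boundary parameter.}
Adv. Calc. Var. \textbf{10} (2017) 357--379.

\bibitem{Bar} M.~Bareket:
\emph{On an isoperimetric inequality for the first eigenvalue of a boundary value problem.}
SIAM J. Math. Anal. \textbf{8} (1977) 280--287.

\bibitem{BDF} D.~Bucur, G.~Dai, V.~Ferone, P.~Freitas, R.~Laugesen, V.~Lotoreichik,
C.~Nitsch, C.~Trombetti, L.~Zhao:
\emph{Isoperimetric inequalities for the first Robin eigenvalue with negative boundary
parameter.} Preprint arXiv:2612.34539.

\bibitem{BFNT} D.~Bucur, V.~Ferone, C.~Nitsch, C.~Trombetti:
\emph{A sharp estimate for the first Robin-Laplacian eigenvalue with negative boundary
parameter.} Rend. Lincei Mat. Appl. \textbf{30} (2019) 665--676.

\bibitem{CL} M.~Cicalese, G.~P.~Leonardi:
\emph{A selection principle for the sharp quantitative isoperimetric inequality.}
Arch. Ration. Mech. Anal. \textbf{206} (2012) 617--643.

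\bibitem{CK} D.~Cordero-Erausquin, B.~Klartag: \emph{Moment measures.}
J. Funct. Anal. \textbf{268} (2015) 3834--3866.

\bibitem{DSZ} G.~Dai, Y.~Sun, Y.~Zhang:
\emph{The sharp planar threshold in Bareket's conjecture.} Preprint arXiv:2612.09325.

\bibitem{FNT1} V.~Ferone, C.~Nitsch, C.~Trombetti:
\emph{On a conjectured reverse Faber-Krahn inequality for a Steklov-type Laplacian
eigenvalue.} Commun. Pure Appl. Anal. \textbf{14} (2015) 63--82.

\bibitem{FNT2} V.~Ferone, C.~Nitsch, C.~Trombetti:
\emph{On the maximal mean curvature of a smooth surface.}
C. R. Math. Acad. Sci. Paris \textbf{354} (2016) 891--895.

\bibitem{FK} P.~Freitas, D.~Krej\v{c}i\v{r}\'{\i}k:
\emph{The first Robin eigenvalue with negative boundary parameter.}
Adv. Math. \textbf{280} (2015) 322--339.

\bibitem{Fug} B.~Fuglede:
\emph{Stability in the isoperimetric problem for convex or nearly spherical domains in
$\RR^n$.} Trans. Amer. Math. Soc. \textbf{314} (1989) 619--638.

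\bibitem{Gan} W.~Gangbo:
\emph{An elementary proof of the polar factorization of vector-valued functions.}
Arch. Ration. Mech. Anal. \textbf{128} (1994) 381--399.

\bibitem{GKP} N.~Gavitone, D.~Krej\v{c}i\v{r}\'{\i}k, G.~Paoli:
\emph{A reverse Faber--Krahn inequality for the Robin Laplacian with negative boundary
parameter: small coupling in all dimensions.} Preprint arXiv:2606.24341.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger:
\emph{Elliptic partial differential equations of second order.} Springer, 2001.

\bibitem{Kr} D.~Krej\v{c}i\v{r}\'{\i}k:
\emph{Spectral geometry: old questions and new answers.} Preprint arXiv:2609.28602.

\bibitem{Mag} F.~Maggi:
\emph{Sets of finite perimeter and geometric variational problems.}
Cambridge University Press, 2012.

\bibitem{MV} F.~Maggi, C.~Villani: \emph{Balls have the worst best Sobolev inequalities.}
J. Geom. Anal. \textbf{15} (2005) 83--121.

\bibitem{McC} R.~J.~McCann: \emph{A convexity principle for interacting gases.}
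Adv. Math. \textbf{128} (1997) 153--179.

\bibitem{PP} K.~Pankrashkin, N.~Popoff:
\emph{Mean curvature bounds and eigenvalues of Robin Laplacians.}
Calc. Var. Partial Differential Equations \textbf{54} (2015) 1947--1961.

\bibitem{Sch} R.~Schneider: \emph{Convex bodies: the Brunn-Minkowski theory.}
2nd ed., Cambridge University Press, 2014.

\bibitem{Zh} L.~Zhao:
\emph{An isoperimetric inequality for the first Robin eigenvalue with a negative boundary
parameter.} Preprint arXiv:2612.01460.

\end{thebibliography}

\end{document}
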